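\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\fd}{\mathfrak d}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Long-time Asymptotics of the Fifth-order Modified KdV Equation\\ in the Optimal Range of Weighted Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
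\maketitle

\begin{quote}
{\bfseries Abstract.} We determine the spaces $H^{s,\sigma}=H^s\cap L^2(|x|^{2\sigma}dx)$, $s\ge0$, in which the pointwise long-time asymptotic formula for the fifth-order modified Korteweg--de Vries equation is valid. The regularity $s$ plays no role. The formula holds along almost every ray $x=vt$, for all data, if and only if $\sigma\ge2/5$. For $2/5\le\sigma\le1/2$ the exceptional velocities form a set of Hausdorff dimension at most $1-2\sigma$, and this bound is attained. The formula holds along every ray with $v\neq0$ if and only if $\sigma>1/2$, and we then give uniform error bounds. The same is true for the equation of order $n$ in the defocusing mKdV hierarchy, with $2/5$ replaced by $(n-1)/(2n)$. The proof combines nonlinear steepest descent with two dual extremal problems and a maximal estimate.
\end{quote}

\section{Introduction}
The fifth-order modified KdV (Korteweg--de Vries) equation for a real function $u(x,t)$ is
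\begin{equation}\label{5mkdv}
\partial_tu+\partial_x^5u+30u^4\partial_xu-10u^2\partial_x^3u-10(\partial_xu)^3-40u\partial_xu\partial_x^2u=0.
\end{equation}
It is the member of order $n=5$ of the defocusing mKdV hierarchy, whose member of order $3$ is the mKdV equation. All these equations are completely integrable, and the one of order $n$ is invariant under $u\mapsto\lambda u(\lambda x,\lambda^nt)$. We consider real initial data $u_0$ in the spaces
\[
H^{s,\sigma}=\{f\in H^s(\R):|x|^\sigma f\in L^2(\R)\},\qquad s,\sigma\ge0.
\]

Kwon \cite{Kw} proved that \eqref{5mkdv} is locally well-posed in $H^s$ for $s\ge3/4$, and Liu, Chen and Guo \cite{LCG} obtained global solutions for $s>19/22$. The KdV hierarchy is now known to be well-posed in $H^{-1}$ \cite{KV,BKV,KKL}. It follows easily that the flow of \eqref{5mkdv} extends to $L^2$; see Proposition \ref{gwp}.

Long-time asymptotics for large data are obtained by the nonlinear steepest descent method of Deift and Zhou \cite{DZ93,DZ03} or by its $\bar\partial$ version \cite{DMM}. For Schwartz data, see \cite{WM1} for \eqref{5mkdv} and \cite{HZ} for the Painlev\'e region of the hierarchy. Okamoto \cite{Ok} treated small data for equations of this type by PDE methods. Liu, Chen and Guo \cite{LCG} found the asymptotics of \eqref{5mkdv} for $u_0\in H^{4,1}$ and extended them to $H^{s,1}$, $s>19/22$. Wang and Ma \cite{WM2} treated the equation of order $n$ in $H^{n-1,1}$. For $n=3$, Chen and Liu \cite{CL} reached $H^{0,\sigma}$ with $\sigma>1/2$, following the analysis of the NLS equation in \cite{CP}. X.~Chen \cite{Ch} recently described the solutions of the defocusing NLS equation with unweighted $L^2$ data. His asymptotics hold in the $L^2$ norm, and he showed that the classical phase can fail.

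All the pointwise results just listed concern integrable data. The reflection coefficient $r$ is then continuous and $\sup|r|<1$, which is what bounds the resolvent of the Riemann--Hilbert (RH) problem. For $\sigma\le1/2$ both properties are lost. In this paper we prove pointwise asymptotics in that range and find exactly where they end.

More precisely, we write the two numbers $u(x,t)+\int_{-\infty}^xu^2$ and $u(x,t)+\int_x^\infty u^2$ as the values of two extremal problems. Test functions bound both from below. Their sum is $2u(x,t)+\|u_0\|_2^2$, so we get a lower bound for $u(x,t)$, and the symmetry $u\mapsto-u$ gives an upper bound. No operator has to be inverted. The idea of using dual left and right extremal problems is due to Volberg and Yuditskii \cite{VY}; see also \cite{PVY}. We build the test functions by steepest descent. On each dyadic interval around a stationary point, $r$ is replaced by the reflection coefficient of a suitable truncation of $u_0$. The resulting error has a quadratic part, which is controlled by the trace formula, and a linear part.

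The linear part leads to an analogue at $t=\infty$ of Carleson's convergence problem \cite{Ca,DK}. We treat it by the Kolmogorov--Seliverstov--Plessner method with fractal measures, as in \cite{BBCR}. The dimension $1-2\sigma$ is familiar from \cite{BBCR}, and from the work of Christ and Kiselev \cite{CK} on generalized eigenfunctions. The threshold, however, is $2/5$ rather than Carleson's $1/4$. The reason is that a packet of width $Y^{1/5}$ placed at $x=Y$ hardly disperses before time $Y$, and every ray with $v>0$ crosses it.

\subsection{Formulation of the scattering problem}
The following facts are classical \cite{FT,BC,Zh}; the conventions are those of \cite{LCG}. For real $q\in L^1\cap L^2$, let $\Psi_\pm=\psi_\pm e^{ikx\sigma_3}$ solve
\[
\Psi_x=(ik\sigma_3+q\sigma_1)\Psi,\qquad \psi_\pm\to\Id\ \text{ as }x\to\pm\infty,
\]
where $\sigma_1,\sigma_3$ are the Pauli matrices. For $k\in\R$,
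\[
\Psi_+=\Psi_-S,\qquad S=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad\det S=1,\qquad r=\frac ba .
\]
These functions are \emph{symmetric}, by which we mean $f(-\bar k)=\overline{f(k)}$. The potential $-q$ has reflection coefficient $-r$. The potential $q(-x)$ has scattering matrix $S^T$ and reflection coefficient $\tilde r=\bar b/a$. Put $\ell(z)=-\ln(1-|z|^2)$. The function $a$ is bounded and analytic in $\C_+$, and
\begin{equation}\label{trace}
a(k)=\exp\Big\{\frac1{2\pi i}\int_\R\frac{\ell(r(\xi))}{\xi-k}d\xi\Big\},\qquad\int_\R\ell(r)=\pi\|q\|_2^2 .
\end{equation}

The map $q\mapsto r$ is a bijection from the real Schwartz functions onto the symmetric Schwartz functions with $\sup|r|<1$. Fix an odd $n\ge3$. The flow of order $n$ multiplies $r$ by $e^{it(2k)^n}$; for $n=5$ it is \eqref{5mkdv}. Thus, if $r$ corresponds to $u_0$, then $u(x+\cdot,t)$ has reflection coefficient $re^{i\theta}$, where
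\[
\theta(k)=t(2k)^n-2kx,\qquad\theta'(k)=2t(V(k)-v),\qquad V(k)=n(2k)^{n-1},\qquad v=x/t.
\]
For $u_0\in L^2$, both $u$ and $r$ are defined by continuity in $L^2$; see Section \ref{sec:gwp}. By continuous dependence, $u$ is the strong solution of \cite{LCG} when $n=5$ and $u_0\in H^s$, $s>19/22$.

\subsection{Main results}
For $x>0$, define $k_0>0$ by $V(k_0)=v$. Put $\tau=tk_0^n$, $\nu=\ell(r)/2\pi$, $\nu_0=\nu(k_0)$, and
\begin{align}
u_{as}(x,t)&=4\sqrt{\frac{\nu_0}{\theta''(k_0)}}\,\cos\Big(-\theta(k_0)-\nu_0\ln\big(4k_0^2\theta''(k_0)\big)+\varphi(k_0)\Big),\label{uas}\\
\varphi(k_0)&=-\frac{3\pi}4-\arg r(k_0)+\arg\Gamma(i\nu_0)+2\int_{-k_0}^{k_0}\frac{\nu(\xi)-\nu_0}{\xi-k_0}d\xi .\label{phase}
\end{align}
For $x\le0$ put $k_0=0$ and $u_{as}=0$. When $n=5$, we have $k_0=\sqrt[4]{x/(80t)}$ and
\[
u_{as}(x,t)=\frac{\sqrt{\nu_0}}{2k_0\sqrt{10k_0t}}\cos\big(128\tau-\nu_0\ln(2560\tau)+\varphi(k_0)\big).
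\]
The critical weight is
\[
\sigma_*=\frac12-\frac1{2n},\qquad\text{so that }\sigma_*=\frac25\text{ for \eqref{5mkdv}}.
\]
For $\sigma\ge\sigma_*$, solutions with data in $H^{0,\sigma}$ are continuous functions on $t>0$ (Lemma \ref{approx}).

The first theorem removes the regularity assumption of \cite{LCG} and lowers the weight to any $\sigma>1/2$.

\begin{theorem}\label{th1}
Let $1/2<\sigma<3/2$, $u_0\in H^{0,\sigma}$ and $t\ge1$. The following hold with constants depending only on $n$, $\sigma$ and $\|u_0\|_{H^{0,\sigma}}$.

(i) For $x>0$ and $\tau\ge\tau_0(n)$,
\[
u(x,t)=u_{as}(x,t)+O\Big(k_0\tau^{-1}+(k_0^{n-2}t)^{-\frac{2\sigma+1}4}\Big).
\]

(ii) There is a function $\mathcal P$, depending only on $n$ and $r(0)=-\tanh\int u_0$, such that for $x\le t$,
\[
u(x,t)=t^{-\frac1n}\mathcal P(xt^{-\frac1n})+O\Big((t^{-\frac1n}+k_0)^{\sigma+\frac12}\Big).
\]
\end{theorem}

Taking Schwartz data identifies $\mathcal P$ with the known profile \cite{LCG,HZ}, a rescaled solution of the Painlev\'e II hierarchy. Our main result concerns data that need not be integrable.

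\begin{theorem}\label{th2}
Let $\sigma_*\le\sigma\le1/2$ and $u_0\in H^{0,\sigma}$. There is a set $\mathcal E\subset\R$ of Hausdorff dimension at most $1-2\sigma$ such that, for every $v\notin\mathcal E$,
\begin{equation}\label{ray}
u(vt,t)=u_{as}(vt,t)+o(t^{-\frac12}),\qquad t\to\infty .
\end{equation}
For positive $v\notin\mathcal E$, the point $k_0$ is a Lebesgue point of $r$ and $\nu$, $|r(k_0)|<1$, and the integral in \eqref{phase} converges absolutely.
\end{theorem}

The two thresholds and the dimension are optimal, even for smooth data.

\begin{theorem}\label{th3}
Let $0<\sigma\le1/2$. There is $u_0\in\bigcap_{s\ge0}H^{s,\sigma}$ such that $\limsup_{t\to\infty}t^{1/2}|u(vt,t)|=\infty$

(a) for every $v\ne0$, if $\sigma<\sigma_*$;

(b) for all $v$ in a subset of $[1,2]$ of Hausdorff dimension $1-2\sigma$, if $\sigma_*\le\sigma<1/2$;

(c) for any one prescribed $v>0$, if $\sigma=1/2$.
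\end{theorem}

\begin{remark}
For $n=5$ and $\sigma=1$, Theorem \ref{th1} gives the error terms of \cite[Theorem 1]{LCG} in Regions I and III. Region II is covered by both parts; there (ii) has $k_0^{3/2}$ where \cite{LCG} states $k_0^2$. The exponentially small errors stated in \cite{LCG} for Regions IV and V cannot hold for all $H^{4,1}$ data; see Remark \ref{rem:exp}. The logarithm in $u_{as}$ is printed there with a plus sign. The minus sign is the one that follows from Section 2.3 of that paper, and it agrees with \cite{DZ93}.
\end{remark}

\noindent{\bf Notations.} We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants may always depend on $n$. Dyadic numbers are integer powers of $2$, and sums over $L$ run over dyadic $L\ge1$. The Hardy spaces of $\C_+$ are denoted by $\cH^p$. For $|z|,|w|<1$ we put
\[
z^\sharp=\frac{\bar z}{1-|z|^2},\qquad\fd(z,w)=|z-w|+|\ell(z)-\ell(w)|.
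\]
We use the following standard facts \cite{Ga}. Functions in $\cH^1$ have integral zero. If $f$ is a scalar or matrix function in $\cH^\infty$, then $\ln(1+|f|)$ is subharmonic and is dominated by its Poisson integral. Functions in $\cH^2$ restrict boundedly to $L^2$ of any segment or ray in $\overline{\C_+}$. Hence the Cauchy integral is bounded between the $L^2$ spaces of any two segments, rays or lines, with an absolute constant.

Section 2 introduces the extremal problem and the truncations. Section 3 contains the steepest descent analysis. Section 4 proves Theorem \ref{th1} for smooth data. Section 5 passes to rough data and proves Theorem \ref{th2}, and Section 6 proves Theorem \ref{th3}. The parabolic cylinder model is recalled in Appendix A.

\section{The extremal problem and truncated potentials}
\subsection{The extremal problem}
For $R\in L^1\cap L^\infty$ and $g\in1+L^2$, put
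\[
Q_R(g)=\int_\R|g-1|^2+\Re\int_\R Rg^2 .
\]
Minima of $Q_R$ are always taken over $1+\cH^2$.

\begin{lemma}\label{extremal}
Let $q$ be a real Schwartz function with reflection coefficient $R$. Then
\[
\min Q_{\pm R}=-\pi\Big(\int_{-\infty}^0q^2\pm q(0)\Big).
\]
The minimum is attained at $g_\pm=\psi_{22}\pm\psi_{12}$, where $\psi=\psi_-|_{x=0}$, and $\bar g_\pm\pm Rg_\pm\in1+\cH^2$.
\end{lemma}
\begin{proof}
It suffices to take the upper sign. Let $g=g_+$, and let $h$ be the sum of the entries of the first column of $\psi_+/a$ at $x=0$. Then $g,h\in1+\cH^2$, and $\psi_+=\psi_-S$ gives $h=\bar g+Rg$. For $\phi\in\cH^2$ we have $\int(h-1)\phi=0$, so
\[
Q_R(g+\phi)=Q_R(g)+\|\phi\|_2^2+\Re\int R\phi^2\ge Q_R(g).
\]
Moreover, $Q_R(g)=\Re\int[(h-1)(g-1)+Rg]=\Re\int(h-\bar g)$. Let $c=q(0)+\int_{-\infty}^0q^2$. The Volterra equation gives $g=1+ic/(2k)+O(k^{-2})$, and therefore $h=1-ic/(2k)+O(k^{-2})$. Closing the contours, we get $\int(h-\bar g)=-\pi c$.
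\end{proof}

\subsection{Truncated potentials}
For $|r|,|\rho|<1$ define
\begin{equation}\label{PY}
P=1-\frac{2\Re\bar\rho(r-\rho)}{1-|\rho|^2},\qquad Y=r-\rho P=\frac{(r-\rho)+\rho^2\overline{(r-\rho)}}{1-|\rho|^2},
\end{equation}
and $\cD(r,\rho)=\ell(r)-\ell(\rho)+P-1$.

\begin{lemma}\label{pointwise}
We have $|r-\rho|^2/(1-|\rho|^2)\lesssim\cD$ and $|P-1|+|Y|+\fd(r,\rho)\lesssim\cD^{1/2}+\cD$.
\end{lemma}
\begin{proof}
Let $w=(1-|\rho|^2)P=1-|r|^2+|r-\rho|^2$. Then
\[
\cD=(P-1-\ln P)-\ln\big(1-|r-\rho|^2/w\big)
\]
is a sum of two nonnegative terms. The first gives $|P-1|\lesssim\cD^{1/2}+\cD$. The second gives $|r-\rho|^2/(1-|\rho|^2)\le P\min(1,\cD)\lesssim\cD$. The other bounds follow from the definitions.
\end{proof}

For an interval $J$, let $S_J,a_J,b_J,r_J$ be the scattering data of $q1_J$. The Volterra equations show that
\begin{equation}\label{support}
e^{2ikL}b_J\in\cH^\infty\ \text{ if }J\subset(-L,\infty),\qquad e^{2ikL}\bar b_J\in\cH^\infty\ \text{ if }J\subset(-\infty,L),
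\end{equation}
for any real $L$. If $\R$ is split into a left half-line (index $1$) and a right half-line (index $2$), then $S=S_1S_2$. Hence
\begin{equation}\label{split}
r=\frac{r_1+\alpha r_2}{1+\zeta},\qquad\alpha=\frac{\bar a_1}{a_1},\qquad\zeta=\alpha\bar r_1r_2,\qquad\frac\zeta{1+\zeta}=\frac{\bar b_1b_2}a .
\end{equation}
We use the two approximations
\[
\rho_L^+=r_{(-L,\infty)},\qquad\rho_L^-=r_{(-\infty,L)} .
\]
Since $r_J^\sharp=a_J\bar b_J$, both $e^{2ikL}\rho_L^+$ and $e^{2ikL}(\rho_L^-)^\sharp$ belong to $\cH^\infty$.

For matrices of determinant one, put $\cN(S)=\ln(1+\|S-\Id\|)$. Then
\[
\cN(SS')\le\cN(S)+\cN(S'),\qquad\cN(S^{-1})=\cN(S),\qquad\cN(S'SS'^{-1})\le\|S'\|^2\cN(S).
\]

\begin{lemma}\label{tails}
Let $q\in L^1\cap L^2$ and $L\ge0$. There is an even function $B_L\ge0$, the same for the four potentials $\pm q(\pm x)$, such that, with $A_L=B_L^{1/2}+B_L$,
\begin{gather*}
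\int_\R B_L\lesssim\int_{|x|>L}q^2,\qquad|r-\rho_L^+|^2+\cD(r,\rho_L^-)\lesssim B_L,\\
\cN(S_{(-\infty,-L)})+\cN(S_{(L,\infty)})\lesssim A_L .
\end{gather*}
These constants are absolute. In addition, $\sup B_L$ is bounded in terms of $\|q\|_1$.
\end{lemma}
\begin{proof}
First split at $L$, so that $\rho_L^-=r_1$. By \eqref{split}, $P-1=-2\Re(\bar b_1b_2/a)$. By \eqref{support}, $\bar b_1b_2/a\in\cH^1$. Thus $\int(P-1)=0$, and \eqref{trace} gives
\[
\int\cD(r,\rho_L^-)=\pi\int_L^\infty q^2 .
\]

Next split at $-L$, so that $\rho_L^+=r_2$, and put $B'=\ell(r_1)+|a_1^{-1}-1|^2$. We have $\ln a_1\in\cH^2$ and $\Re\ln a_1\ge0$. Hence $a_1^{-1}-1+\ln a_1\in\cH^1$, and
\[
\int|a_1^{-1}-1|^2=\int\big(|a_1|^{-2}-1+\ell(r_1)\big)\le\pi\int_{-\infty}^{-L}q^2 .
\]
Also $|r-\alpha r_2|\le4|r_1|$ and $|\alpha-1|\le4|a_1^{-1}-1|$, so $|r-r_2|^2\lesssim B'$. Treating $B'\le1$ and $B'>1$ separately, we find $\cN(S_1)\lesssim B'^{1/2}+B'$.

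Let $B_L$ be the sum of $\cD(r,\rho_L^-)+B'$ and the same function for $q(-x)$. The last claim follows from $\|S_J\|\le e^{\|q\|_1}$.
\end{proof}

\section{Asymptotics away from the origin}\label{sec:main}
In this section $u_0\in C_c^\infty$, $1\le|v|\le2$, and $t\ge t_0(n)$ is large. Fix $\sigma>1/4$ and
\[
0<\gamma<\min(1,2\sigma-\tfrac12),\qquad K\ge1,\qquad0<\varepsilon\le Kt^{\gamma/2}.
\]
Constants may depend on $\sigma,\gamma,K$, but not otherwise on $u_0$ or $\varepsilon$. Put
\[
\omega(d)=\min(K,\varepsilon d^\gamma),\qquad E=t^{-1}+\varepsilon t^{-\frac{1+\gamma}2}.
\]
Let $\av f_d$ be the mean of $f$ over $(k_0-d,k_0+d)$. For $v>0$ we assume
\begin{align}
&\ell(r(k_0))\le K,\quad\av{\fd(r,r(k_0))}_d\le\omega(d)\ \text{ for }d>0,\quad\text{and the same for }\tilde r;\tag{H1}\\
&\av{B_L}_d^{1/2}\le\min\big(K,\varepsilon d^\gamma(Ld)^{-\sigma}\big)\ \text{ for dyadic }L\ge1\text{ and }d\ge1/L.\tag{H2}
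\end{align}

To describe the linear error, fix a large $C_0=C_0(n)$. Let $\mathcal A(v,t,L)$ be the set of functions $M^{-1}1_Ie^{i(\theta+\chi)}$, where $M\ge1$, $I$ is a compact interval, $\chi$ is real, and on $I$
\begin{equation}\label{admissible}
L/C_0<|\theta'|<C_0L,\qquad|\chi^{(j)}|\le M\dist(\cdot,\partial I)^{-j}\quad(j=1,2).
\end{equation}
For a sequence $f=(f_L)$ of $L^2$ functions, put
\[
\cR(f;v,t)=\sum_{L>t^{1/2}/C_0}\ \sup_{e\in\mathcal A(v,t,L)}\Big|\int f_Le\Big|,
\]
where an empty supremum is zero.

\begin{proposition}\label{main}
There are four sequences $f$, depending only on $u_0$ and satisfying $|f_L|^2\le CB_L$ with $C$ absolute, with the following property. Let $\cR$ be the sum of the four quantities $\cR(f;v,t)$.

(a) If $v>0$ and (H1), (H2) hold, then $|u(x,t)-u_{as}(x,t)|\lesssim E+\cR$.

(b) If $v<0$ and $\|u_0\|_{H^{0,\sigma}}\le K$, then $|u(x,t)|\lesssim t^{-1}+t^{-2\sigma}+\cR$.
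\end{proposition}

We take $v>0$ until the end of the section. We construct a test function for $Q_R$ with $R=re^{i\vartheta}$, where $\vartheta$ is either $\theta$ or $-\theta$. Let $\Sigma_\pm=\{\xi\in\R:\pm\vartheta'(\xi)>0\}$. Let $k_*\in\{k_0,-k_0\}$ be the stationary point at which $\vartheta''=\theta''(k_0)>0$. Write $r_0=r(k_0)$ and $d(\xi)=\big||\xi|-k_0\big|$.

\subsection{Decomposition of the real axis}
For dyadic $d\ge t^{-1/2}$, we call $[k_0+d,k_0+\frac32d]$ a \emph{window}. If also $d\le k_0/4$, we call $[k_0-\frac32d,k_0-d]$ a window too. We shall choose one \emph{cut point} in each window. These points and their negatives divide $\R$ into two \emph{central} intervals, which contain $\pm k_0$, and further intervals, which we denote by $I$.

Let $\hat I$ be the union of $I$ and the windows (or reflected windows) containing its endpoints. It does not depend on the choice of cut points. Let $d_I=\min_{\hat I}d(\xi)$, and let $L_I$ be the largest dyadic number not exceeding $\frac18\min_{\hat I}|\theta'|$. On $\hat I$,
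\[
d(\xi)\sim|\hat I|\sim d_I,\qquad|\theta'(\xi)|\sim L_I\sim td_I(1+d_I)^{n-2}.
\]
In particular $L_Id_I\gtrsim td_I^2\ge1$, and each value of $d_I$ or $L_I$ occurs boundedly often. We take $C_0$ so large that $L_I>t^{1/2}/C_0$ and the first condition in \eqref{admissible} holds with $L=L_I$. By (H2), summing over dyadic $d\ge t^{-1/2}$,
\begin{equation}\label{sums}
\begin{aligned}
\sum_I\frac1{d_I}\int_IA_{L_I}&\lesssim\varepsilon\sum_dd^\gamma(td^2)^{-\sigma}\lesssim\varepsilon t^{-\gamma/2},\\
\sum_I\int_IB_{L_I}&\lesssim\varepsilon^2\sum_dd^{1+2\gamma}(td^2)^{-2\sigma}\lesssim E .
\end{aligned}
\end{equation}

Put $\Phi=\fd(r,r_0)+\sum_I1_{\hat I}A_{L_I}$ and $\Phi_I=\Phi+A_{L_I}$. By (H1) and (H2),
\begin{equation}\label{means}
\av\Phi_d\lesssim\omega(d)\quad(d>0),\qquad\av{\Phi_I}_d\lesssim\omega(d)\quad(d\ge d_I).
\end{equation}
Apply the weak type inequality for the Hardy--Littlewood maximal function to $\Phi_I$, restricted to a distance $O(d_I)$ from $k_0$. It shows that each window contains a point $\xi$ such that, for each adjacent $I$,
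\begin{equation}\label{good}
\frac1y\int_{\xi-y}^{\xi+y}\Phi_I\lesssim\omega(d_I+y)\qquad\text{for all }y>0.
\end{equation}
These are our cut points.

For $I\subset\Sigma_\pm$ put $\rho_I=\rho^\pm_{L_I}$. Define the symmetric function $\rho$ to be $\rho_I$ on $I$, and the constant $r(\pm k_0)$ on the central intervals.

\subsection{Conjugation and contour deformation}
For $k\in\C_+$ let
\[
D(k)=\exp\Big\{\frac1{2\pi i}\int_{\Sigma_-}\frac{\ell(\rho(\xi))}{\xi-k}d\xi\Big\},
\]
and define $D_r$ in the same way with $r$ in place of $\rho$. Then $|D|=1$ on $\Sigma_+$ and $|D|^{-2}=1-|\rho|^2$ on $\Sigma_-$. The function $D$ is bounded, but we have no uniform bound for it near $\R$.

Let $\Omega=\{\xi+iy:0<y<\kappa d(\xi)\}$. The zeros of $\vartheta'$ lie on $|k|=k_0$, at distance at least $d(\xi)$ from $\xi$. So for small $\kappa=\kappa(n)$,
\begin{equation}\label{decay}
|e^{\pm i\vartheta(\xi+iy)}|\le e^{-y|\theta'(\xi)|/2}\qquad\text{in }\overline\Omega,\quad\xi\in\Sigma_\pm .
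\end{equation}
The vertical segments in $\Omega$ above the cut points and their negatives will be called \emph{cuts}. Let $\Omega_I$ be the part of $\Omega$ above $I$. Between the cuts, we continue $\rho$ analytically into $\Omega$ above $\Sigma_+$, and $\rho^\sharp$ above $\Sigma_-$.

The \emph{box} at $k_0$ is the rectangle of height $k_0$ whose base joins the cut points of the two windows with $k_0/8<d\le k_0/4$. The box at $-k_0$ is its mirror image. Let $\Gamma\subset\C_+$ be the union of the upper boundary of $\Omega$, the cuts, and the boundaries of the boxes. The boxes are oriented counterclockwise.

\begin{lemma}\label{bounds}
(i) On $\Gamma$ we have $1\le|D|\lesssim1$.

(ii) At points $\xi+iy\in\partial\Omega_I$ with $\xi\ge0$ and $y>0$,
\[
|\rho_I-r_0|\lesssim\omega(d_I)e^{2L_Iy}\ \text{ if }I\subset\Sigma_+,\qquad|\rho_I^\sharp-r_0^\sharp|\lesssim\omega(d_I)e^{2L_Iy}\ \text{ if }I\subset\Sigma_- .
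\]

(iii) Put $a_I=1$ if $I\subset\Sigma_+$, and $a_I=a_{(-\infty,L_I)}$ if $I\subset\Sigma_-$. Then $D/\bar D=(a_I/\bar a_I)e^{i\chi}$ on $I$, where $\chi$ satisfies \eqref{admissible} with $M\lesssim1$.

(iv) Let $z=\sqrt{\theta''(k_0)}(k-k_*)$. The nontangential limit $c_0=\lim_{k\to k_*}D_r(k)z^{i\nu_0}$ exists, and $|c_0|=1$. On the upper boundary of $\Omega$ inside the box at $k_*$, with $d=|k-k_*|$,
\[
|D-c_0z^{-i\nu_0}|\lesssim\varepsilon(d+t^{-1/2})^\gamma+d .
\]
\end{lemma}
\begin{proof}
By symmetry we may take $\Re k\ge0$ in (i). Since $\gamma<1$, \eqref{means} and \eqref{good} show that the Poisson integral of $\Phi$ is bounded on this half of $\Gamma$. They also show that the Poisson integral of $\Phi_I$ is $O(\omega(d_I))$ at the points in (ii). As $1_{\Sigma_-}\ell(\rho)\lesssim1+\Phi$, we get (i).

On $\R$, Lemmas \ref{pointwise} and \ref{tails} give $|\rho_I-r_0|\lesssim\Phi_I$ if $I\subset\Sigma_+$. If $I\subset\Sigma_-$, they give
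\[
\ln(1+|\rho_I^\sharp-r_0^\sharp|)\lesssim\fd(\rho_I,r_0)\lesssim\Phi_I,
\]
where the first inequality uses $\ell(r_0)\le K$. Both differences belong to $\cH^\infty$ after multiplication by $e^{2ikL_I}$. This proves (ii).

In (iii), $e^{i\chi}=(D/a_I)^2$, so
\[
\chi(k)=-\frac1\pi\int_{\R\setminus I}\frac{1_{\Sigma_-}\ell(\rho)-\ln|a_I|^2}{\xi-k}d\xi .
\]
The numerator is even and is $O(1+\Phi_I)$. By \eqref{good}, its maximal function is bounded at both endpoints of $I$. Differentiating under the integral gives (iii).

For (iv), let $f=1_{\Sigma_-}\nu-1_{(k_*-k_0,k_*)}\nu_0$. Then
\[
\ln D_r(k)=-i\nu_0\ln\frac{k-k_*}{k-k_*+k_0}-i\int\frac{f(\xi)}{\xi-k}d\xi .
\]
By (H1), the mean of $|f|$ over $|\xi-k_*|<d'$ is bounded, and it is $O(\varepsilon d'^\gamma)$ for $d'\le k_0$. So the last integral converges at $k_*$, where it is real. In a nontangential cone it differs from that value by $O(\varepsilon d^\gamma+d)$. In such a cone, (H1) and \eqref{sums} also give
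\[
|\ln(D/D_r)|\lesssim\int_{\Sigma_-}\frac{|\ell(\rho)-\ell(r)|}{d(\xi)}d\xi\lesssim\varepsilon t^{-\gamma/2}.
\]
Since $D$ and $z^{-i\nu_0}$ are bounded on $\Gamma$, (iv) follows.
\end{proof}

\subsection{The parametrix}
Put $\varrho=r(k_*)c_0^2e^{i\vartheta(k_*)}$. Let $m=(m_1,m_2)$ and $\beta$ be the row vector and the constant of Appendix A, with rays along $\partial\Omega$. We use $m(z)$ in the box at $k_*$, extend it symmetrically to the other box, and set $m=(1,1)$ elsewhere. Define $(h^0,g^0)=mT$, where $T$ equals
\[
\begin{pmatrix}D^{-1}&0\\0&D\end{pmatrix},\qquad
\begin{pmatrix}D^{-1}&0\\\rho e^{i\vartheta}D&D\end{pmatrix},\qquad
\begin{pmatrix}D^{-1}&-\rho^\sharp e^{-i\vartheta}D^{-1}\\0&D\end{pmatrix}
\]
outside $\Omega$, in $\Omega$ above $\Sigma_+$, and in $\Omega$ above $\Sigma_-$, respectively. On $\R$ we have $m_1=\bar m_2$, and therefore
\begin{equation}\label{boundary}
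g^0=m_2D-1_{\Sigma_-}\overline{m_2\rho e^{i\vartheta}D},\qquad h^0=\overline{g^0}+\rho e^{i\vartheta}g^0 .
\end{equation}

The functions $g^0,h^0$ are bounded and analytic in $\C_+\setminus\Gamma$. Since $u_0\in C_c^\infty$, we have $\rho_I=r$ for all but finitely many $I$, and the off-diagonal entries of $T$ decay rapidly at infinity. Denote left and right boundary values on $\Gamma$ by $f_\pm$, and put $[f]=f_+-f_-$. Let $\|f\|_*$ be the sum of the $L^2$ norms of $f$ over the segments and rays that make up $\Gamma$.

\begin{lemma}\label{jumps}
We have $\|[g^0]\|_*^2+\|[h^0]\|_*^2\lesssim E$ and
\[
\Re\int_\Gamma(g^0_+h^0_--g^0_-h^0_+)\,dk=\frac{4\pi\Re\beta}{\sqrt{\theta''(k_0)}}+O(E).
\]
\end{lemma}
\begin{proof}
By \eqref{decay} and Lemma \ref{bounds}, $T_\pm$ are $O(1)$ on $\Gamma$. So the integrand is bounded by a constant times the jumps.

On a cut adjacent to $I$ we have $|[T]|\lesssim\omega(d_I)e^{-cL_Iy}$. The $L^1$ norm and the squared $L^2$ norm of this function are $O(\varepsilon d_I^{\gamma-1}/t)$. These bounds, and their square roots, form geometric series dominated by the term $d_I\sim t^{-1/2}$. Thus the cuts contribute $O(E)$.

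On the upper boundary of $\Omega$ outside the boxes, the jumps are $O(e^{-ctd(\xi)^2})$ with $d(\xi)\gtrsim1$. Inside the box at $k_*$, the jumps of $m$ cancel those of $T$ exactly if we replace $\rho$ by $r(k_*)$, $D$ by $c_0z^{-i\nu_0}$, and $\vartheta$ by $\vartheta(k_*)+z^2/2$. By Lemma \ref{bounds} and Taylor's formula, what remains is at most
\[
C\big(\varepsilon(d+t^{-1/2})^\gamma+d+td^3\big)e^{-ctd^2},\qquad d=|k-k_*|.
\]
This has integral $O(E)$. As the jumps are bounded, their squared $L^2$ norms are $O(E)$ too.

On the boundary of this box, $m_-=(1,1)$ and $m_+=(1,1)+O(t^{-1/2})$, which is acceptable for $\|\cdot\|_*$. Recall that $\det T=1$. Up to the cut terms already estimated, the integrand is
\[
m_2-m_1=-\frac{2i\Re\beta}{\sqrt{\theta''(k_0)}\,(k-k_*)}+O(t^{-1}).
\]
Since $\Im\int dk/(k-k_*)=\pi$, the box contributes $2\pi\Re\beta/\sqrt{\theta''(k_0)}+O(E)$. By symmetry, so does the other box.
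\end{proof}

\subsection{Analysis of the extremal problem}
Let $\phi$ and $\eta$ be the Cauchy integrals of $[g^0]$ and $[h^0]$ over $\Gamma$. By Cauchy's formula, $g=g^0-\phi$ and $h=h^0-\eta$ belong to $1+\cH^2$. On $\R$ we have $\bar\phi,\bar\eta\in\cH^2$ and $\|\phi\|_2^2\lesssim E$. Our test function is $g$.

By \eqref{boundary}, $\overline{g^0}+Rg^0=h^0+e$, where $e=(r-\rho)e^{i\vartheta}g^0$. Expanding $Q_R$ and using only $|R|\le1$, we get
\begin{equation}\label{expand}
Q_R(g)=\Re\int_\R X-2\Re\int_\R(h^0-1)\phi+\Re\int_\R eg^0+O(E+\|e\|_2^2),
\end{equation}
where $X=g^0h^0-2g^0+1$. At infinity, $X=-\frac i{\pi k}\int_{\Sigma_-}\ell(\rho)+O(k^{-2})$. Cauchy's theorem therefore gives
\[
\Re\int_\R X=-\int_{\Sigma_-}\ell(\rho)-\Re\int_\Gamma\big([g^0h^0]-2[g^0]\big).
\]
Since $\int\eta\phi=\int(h-1)(g-1)=0$, we also have
\[
\int_\R(h^0-1)\phi=\int_\R(h-1)(g^0-1)=-\int_\Gamma(h-1)[g^0].
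\]
In the last integral we replace $h$ by $(h^0_++h^0_-)/2$, at a cost $O(\|[h^0]\|_*\|[g^0]\|_*)$. The integrands over $\Gamma$ then add up to $g^0_+h^0_--g^0_-h^0_+$. By Lemma \ref{jumps},
\begin{equation}\label{Qg}
Q_R(g)=-\int_{\Sigma_-}\ell(\rho)+\frac{4\pi\Re\beta}{\sqrt{\theta''(k_0)}}+\Re\int_\R eg^0+O(E+\|e\|_2^2).
\end{equation}

It remains to treat the terms containing $e$. On $\Sigma_-$, let $P,Y$ be given by \eqref{PY}. On $\Sigma_+$, put $P=1$ and $Y=r-\rho$. By \eqref{boundary},
\[
\Re(eg^0)=|m_2|^2(P-1)+\Re\Big(m_2^2\frac D{\bar D}e^{i\vartheta}Y\Big).
\]
On the central interval at $k_0$, the functions $|e|^2$, $|P-1|$, $|Y|$ and $\cD(r,\rho)$ are $O(\fd(r,r_0))$. By (H1) and symmetry, their integrals over both central intervals are $O(E)$. On any other interval $I$, Lemmas \ref{pointwise} and \ref{tails} and Appendix A give
\[
|e|^2+1_{\Sigma_-}\cD(r,\rho)\lesssim B_{L_I},\qquad|P-1|+|Y|\lesssim A_{L_I},\qquad|m_2-1|\lesssim(t^{1/2}d_I)^{-1}.
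\]
By \eqref{sums}, it follows that $\|e\|_2^2\lesssim E$, and that each of the following changes costs $O(E)$:
\begin{itemize}
\item replacing $m_2$ by $1$;
\item replacing $-\ell(\rho)+P-1=-\ell(r)+\cD(r,\rho)$ by $-\ell(r)$ on $\Sigma_-$;
\item discarding $Y$ on the central intervals, and on the part of each $I$ where $B_{L_I}>1$.
\end{itemize}

Define two sequences by
\[
f_L^+=(r-\rho_L^+)1_{\{B_L\le1\}},\qquad f_L^-=\frac{a_{(-\infty,L)}}{\bar a_{(-\infty,L)}}\,Y(r,\rho_L^-)1_{\{B_L\le1\}},
\]
and take their complex conjugates if $\vartheta=-\theta$. Then $|f_L^\pm|^2\le CB_L$. By Lemma \ref{bounds}(iii), \eqref{Qg} becomes
\begin{equation}\label{upper}
\min Q_R\le-\int_{\Sigma_-}\ell(r)+\frac{4\pi\Re\beta}{\sqrt{\theta''(k_0)}}+C\Big(E+\sum_\pm\cR(f^\pm;v,t)\Big).
\end{equation}

\subsection{Asymptotics for $u(x,t)$}
\begin{proof}[Proof of Proposition \ref{main}]
The potentials $u(x+\cdot,t)$ and $u(x-\cdot,t)$ have reflection coefficients $re^{i\theta}$ and $\tilde re^{-i\theta}$. We apply \eqref{upper} to $u_0$ with $\vartheta=\theta$, and to $u_0(-x)$ with $\vartheta=-\theta$.

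In the first case $\Sigma_-=(-k_0,k_0)$, $k_*=k_0$, and
\[
c_0=\big(2k_0\sqrt{\theta''(k_0)}\big)^{i\nu_0}\exp\Big\{-i\int_{-k_0}^{k_0}\frac{\nu(\xi)-\nu_0}{\xi-k_0}d\xi\Big\}.
\]
Together with \eqref{beta}, this gives $-4\Re\beta/\sqrt{\theta''(k_0)}=u_{as}$.

In the second case $\Sigma_-=\{|\xi|>k_0\}$ and $k_*=-k_0$. By \eqref{trace}, the function $D_r$ of the first case is replaced by $a/D_r$. By symmetry, $D_r=(1+o(1))\bar c_0e^{\pi\nu_0}z^{i\nu_0}$ near $-k_0$. Since $|a(k_0)|=e^{\pi\nu_0}$, the new constant is $\tilde c_0=c_0\overline{a(k_0)}/|a(k_0)|$. Also $\tilde r(-k_0)=r(k_0)a(k_0)/\overline{a(k_0)}$ and $\vartheta(-k_0)=\theta(k_0)$. Hence $\varrho$ and $\beta$ are the same in both cases.

Add the two inequalities and use Lemma \ref{extremal}:
\[
-\pi\big(\|u_0\|_2^2+2u(x,t)\big)\le-\int_\R\ell(r)-2\pi u_{as}(x,t)+C(E+\cR).
\]
By \eqref{trace}, this says that $u\ge u_{as}-C(E+\cR)$. Replacing $u_0$ by $-u_0$ changes the signs of $u$, $u_{as}$ and the four sequences. This proves (a).

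For (b), we use the same construction with $d(\xi)=1+|\xi|$ and the windows $[d,\frac32d]$, $d\ge1$. The zeros of $\theta'$ are at distance $\gtrsim d(\xi)$ from $\xi$, so \eqref{decay} holds. There are no central intervals or boxes, $m=(1,1)$, and $\Sigma_-$ is empty or $\R$. Take $r_0=0$ and $\omega=1$. The bounds \eqref{means} are now needed only for $d\ge1$, where they follow from \eqref{trace} and Lemma \ref{tails}. We have $L_I\sim td_I^{n-1}$. So the jumps contribute $O(t^{-1})$, and $\sum_I\int B_{L_I}\lesssim\sum_IL_I^{-2\sigma}\lesssim t^{-2\sigma}$. Thus \eqref{upper} holds without the term containing $\beta$ and with $E=t^{-1}+t^{-2\sigma}$. We conclude as before.
\end{proof}

\section{Uniform asymptotics for $\sigma>1/2$}\label{sec:uniform}
We prove Theorem \ref{th1} for $u_0\in C_c^\infty$, with constants depending only on $\sigma$ and $\|u_0\|_{H^{0,\sigma}}$. Put $\gamma=\sigma-1/2$. The rescaled solution $\lambda^{-1}u(x/\lambda,t/\lambda^n)$ has reflection coefficient $r(\lambda k)$, and its initial datum has the same $L^1$ norm as $u_0$. For the rescaled datum, with $\varepsilon=C\lambda^\gamma$,
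\begin{equation}\label{holder}
|r(k)-r(k')|\le\varepsilon|k-k'|^\gamma,\qquad\|r-\rho_L^+\|_\infty\le\varepsilon L^{-\gamma},\qquad\int B_L\le\varepsilon^2L^{-2\sigma}.
\end{equation}
Indeed, Gronwall's inequality bounds the first two quantities by $C\int|u_0|\min(1,|x||k-k'|)dx$ and $C\int_{|x|>L}|u_0|$. One then applies the Cauchy--Schwarz inequality. The same bounds hold for $\tilde r$.

\subsection{The oscillatory region}
Take $\lambda=v^{1/(n-1)}\sim k_0$. The new velocity is $1$, and the new time is $\lambda^nt\sim\tau$. The condition $\varepsilon\le K(\lambda^nt)^{\gamma/2}$ holds because $t\ge1$ and $\lambda^nt\ge1$ imply $\lambda^{n-2}t\ge1$. The functions $\ell(r)$ and $B_L$ are bounded. So \eqref{holder} gives (H1) and (H2), after enlarging $C$.

In the new variables, an interval satisfying \eqref{admissible} has length $O(L/t)$. Therefore
\[
\cR\lesssim\sum_{L>t^{1/2}/C_0}(L/t)^{1/2}\varepsilon L^{-\sigma}\lesssim E .
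\]
In the original variables, Proposition \ref{main} gives $|u-u_{as}|\lesssim k_0(\tau^{-1}+k_0^\gamma\tau^{-(1+\gamma)/2})$. This is (i).

\subsection{The self-similar and decaying regions}
Take $\lambda=\max(t^{-1/n},k_0)\le1$. In the new variables, $t\ge1$, $k_0\le1$ and $\varepsilon\lesssim1$. For small $\kappa$,
\[
\Im\theta(\xi+iy)\ge\tfrac12yV(\xi)\qquad\text{if }|\xi|\ge2,\quad0\le y\le\kappa|\xi| .
\]
Let $\Xi$ be the contour made of $[-2,2]$, the rays $y=\kappa|\xi|$, $|\xi|\ge2$, and the two vertical segments joining them. For $g=1+\phi\in1+\cH^2$, put
\[
Q^0_\pm(g)=\|\phi\|_2^2\pm r(0)\Re\int_\Xi e^{i\theta}g^2 .
\]

On $I=\pm[d,2d]$, with $d\ge2$ dyadic, write $r=(r-\rho_L^+)+\rho_L^+$ with $L=V(d)/8$. Move the integral of $\rho_L^+e^{i\theta}g^2$ over $I$ to the ray above $I$ and two vertical segments. Subtracting $r(0)\int_\Xi e^{i\theta}g^2$, we obtain
\[
Q_{\pm re^{i\theta}}(g)-Q_\pm^0(g)=\pm\Re\sum_{\text{segments}}\int wg^2 .
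\]
By \eqref{holder} and the Poisson formula, $w$ has the following bounds.
\begin{itemize}
\item On $[-2,2]$ and on the vertical segments at $\pm2$, $|w|\lesssim\varepsilon$.
\item On $I$, $|w|\le\varepsilon L^{-\gamma}$ and $\|w\|_{L^1}\lesssim\varepsilon d^{1/2}L^{-\sigma}$.
\item On the other vertical segments, $w$ is $e^{i\theta}$ times the difference of two consecutive truncations. So $|w|\lesssim\varepsilon L^{-\gamma}e^{-Ly}$.
\item On the ray above $I$, $w=(\rho_L^+-r(0))e^{i\theta}$ and $|w|\lesssim\varepsilon d^\gamma e^{-cd^n}$.
\end{itemize}
Hence $\sum(\|w\|_{L^1}+\|w\|_{L^\infty})\lesssim\varepsilon$, and $|Q_{\pm re^{i\theta}}(g)-Q^0_\pm(g)|\lesssim\varepsilon(1+\|\phi\|_2^2)$.

Since $\int_\Xi e^{i\theta}\phi^2=\int_\R e^{i\theta}\phi^2$, the quadratic parts of all four functionals are at least $(1-\|r\|_\infty)\|\phi\|_2^2$. Their linear and constant parts are uniformly bounded. So their minimizers satisfy $\|\phi\|_2\lesssim1$, and Lemma \ref{extremal} gives
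\[
u(x,t)=\frac1{2\pi}\big(\min Q_-^0-\min Q_+^0\big)+O(\varepsilon).
\]
The main term depends on $u_0$ only through $r(0)$, and it is unchanged if $\Xi$ is dilated. By scaling, it has the form $t^{-1/n}\mathcal P(xt^{-1/n})$. In the original variables the error is $O(\lambda^{1+\gamma})$. This is (ii).

\section{Asymptotic behavior for rough and slowly decaying data}
\subsection{Global solutions and global approximation}\label{sec:gwp}
The Miura maps $M_\pm(u)=\pm u_x+u^2$ take Schwartz solutions of our equation to solutions of the KdV equation of order $n$. We use the following theorem: the solution map of that equation extends continuously from Schwartz data to a map $H^{-1}\to C([-T,T];H^{-1})$, for every $T$. It is proved in \cite{KV} for $n=3$, in \cite{BKV} for $n=5$, and in \cite{KKL} for all $n$. Let $\mathcal K_t$ be the resulting group on $H^{-1}$.

\begin{proposition}\label{gwp}
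If Schwartz data $u_{0,j}$ converge to $u_0$ in $L^2$, then the solutions $u_j$ converge in $C([-T,T];L^2)$ for every $T$. The limit $u$ depends only on $u_0$.
\end{proposition}
\begin{proof}
Let $t_j\to t$ and $f_j=u_j(t_j)$. Then $\|f_j\|_2\to\|u_0\|_2$, and $M_\pm(f_j)\to\mathcal K_tM_\pm(u_0)$ in $H^{-1}$. Subtracting, we see that $f_j'$ converges in $H^{-1}$. So $f_j$ converges weakly in $L^2$ and strongly in $L^2_{loc}$. The limit $f$ is the unique $L^2$ function satisfying both equations $M_\pm(f)=\mathcal K_tM_\pm(u_0)$, and $\|f\|_2\le\|u_0\|_2$. The same construction for the datum $f$ and the time $-t$ returns $u_0$. Hence the norms are equal, and $f_j\to f$ in $L^2$.
\end{proof}

The first assertion of the next lemma is known; see \cite{SW,BG}. We include a short proof.

\begin{lemma}\label{cont}
Let $q_j\in L^1\cap L^2$ converge in $L^2$. Then the scattering matrices converge locally in measure, the reflection coefficients converge in $L^2$ to some $r$, and $\ell(r_j)\to\ell(r)$ in $L^1_{loc}$. Moreover, the functional $\mathcal F(q)=q(0)+\frac1\pi\int r$ extends continuously from Schwartz functions to $L^2$.
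\end{lemma}
\begin{proof}
Fix $L$. The matrices $S_{(-L,L)}$ converge uniformly. By \eqref{trace} and Scheff\'e's lemma, $\ell(r_{(-L,L)})$ converges in $L^1$. So $r_{(-L,L)}$ converges in $L^2$.

Now let $L\to\infty$. By Lemma \ref{tails}, $\|r-r_{(-L,L)}\|_2\to0$ and the two tail matrices tend to $\Id$ in measure, uniformly in $j$. The full matrices are bounded in measure by \eqref{trace}. This gives the first two limits. The third follows because $\ell(r)\le2\cN(S)\le C_L+CA_L$ is locally uniformly integrable.

For Schwartz $q$, split at $0$. By \eqref{split}, $(\bar\alpha+\bar r_1r_2)r=b_1/\bar a_1+r_2$. The functions $\bar b_1/a_1$ and $r_2$ lie in $\cH^2$ and equal $q(0)/(2ik)+O(k^{-2})$. Each has principal value integral $-\pi q(0)/2$. Thus
\[
\mathcal F(q)=-\frac1\pi\int(\bar\alpha-1+\bar r_1r_2)\,r .
\]
The bracket is bounded in $L^2$, by the proof of Lemma \ref{tails}. It converges locally in measure, hence weakly, while $r$ converges strongly.
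\end{proof}

\begin{lemma}\label{approx}
Let $\sigma\ge\sigma_*$, and let $u_{0,j}\in C_c^\infty$ converge to $u_0$ in $H^{0,\sigma}$. Then $u_j\to u$ locally uniformly on $t>0$.
\end{lemma}
\begin{proof}
We have $u_j(x,t)=\mathcal F(u_j(x+\cdot,t))-\frac1\pi\int r_je^{i\theta}$. The first term converges locally uniformly, by Proposition \ref{gwp} and Lemma \ref{cont}. So does the integral over any bounded interval.

Let $(x,t)$ lie in a compact set, let $d$ be large, and put $L=cd^{n-1}$ with $c$ small. Since $|\rho_L^+(\xi+iy)|\le e^{2Ly}$, moving the contour to the height $\kappa d$ gives $|\int_d^{2d}\rho_L^+e^{i\theta}|\lesssim L^{-1}$. By Lemma \ref{tails},
\[
\Big|\int_d^{2d}r_je^{i\theta}\Big|\lesssim L^{-1}+d^{1/2}L^{-\sigma}
\]
uniformly in $j$. This is summable over dyadic $d$, because $(n-1)\sigma_*>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Approximate $u_0$ in $H^{0,\sigma}$ by $C_c^\infty$ data with the same integral, and apply Section \ref{sec:uniform} and Lemma \ref{approx}. The coefficients $r_j$ converge uniformly and are uniformly H\"older continuous. So the functions \eqref{uas} converge as well.
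\end{proof}

\subsection{Regularity of the reflection coefficient}
\begin{lemma}\label{H2H1}
Let $u_0\in C_c^\infty$, $\|u_0\|_2\le K$, $1\le v\le2$ and $0<\gamma\le\sigma<1$. If (H2) holds with $\varepsilon=K$, then (H1) holds with $K$ and $\varepsilon$ replaced by a constant $C(K,\gamma)$.
\end{lemma}
\begin{proof}
By (H2), $\av{A_L}_d\lesssim L^{-\gamma}$ for all $d\ge1/L$. Let $J=\pm(L,2L)$. The matrix $S_J$ is a quotient of two tail matrices, so $\cN(S_J)\lesssim A_L+A_{2L}$ on $\R$. It extends to an entire function, with $e^{-4L|y|}S_J(\xi+iy)$ bounded. Hence $\cN(S_J(\xi+iy))$ is at most $Ce^{4L|y|}$ times the Poisson integral of $A_L+A_{2L}$ at $\xi+i|y|$.

The mean of this Poisson integral over the disc $|k-k_0|<3/L$ is at most a constant times its value at $k_0+i/L$. That value is $O(L^{-\gamma})$. Subharmonicity and Cauchy's estimate now give
\[
\|S_J-\Id\|\lesssim L^{-\gamma},\qquad\|S_J'\|\lesssim L^{1-\gamma}\qquad\text{for }|k-k_0|\le1/L .
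\]

We multiply these blocks together with $S_{(-1,1)}$, which is bounded with its derivative. This gives $\|S(k_0)\|\lesssim1$ and
\[
\|S_{(-L,L)}(k)-S(k_0)\|\lesssim L^{-\gamma}\qquad\text{for real }|k-k_0|\le1/L .
\]
For such $k$, the factorization $S=S_{(-\infty,-L)}S_{(-L,L)}S_{(L,\infty)}$ and the properties of $\cN$ yield
\[
\fd(r(k),r(k_0))+\fd(\tilde r(k),\tilde r(k_0))\lesssim\cN\big(S(k)S(k_0)^{-1}\big)\lesssim A_L(k)+L^{-\gamma}.
\]
Averaging proves (H1) for $d\le1$. For $d>1$ it follows from \eqref{trace}.
\end{proof}

\subsection{A maximal estimate}
Put $\mathcal Mf(v)=\sup_{t\ge1}t^{1/2}\cR(f;v,t)$. The first condition in \eqref{admissible} is open in $v$, so $\mathcal Mf$ is lower semicontinuous.

\begin{proposition}\label{maximal}
Let $\sigma_*\le\sigma<1/2$, and let $\mu$ be a finite positive measure on $[1,2]$ or on $[-2,-1]$. Then
\[
\Big(\int\mathcal Mf\,d\mu\Big)^2\lesssim\sum_LL^{2\sigma}\|f_L\|_2^2\ \iint\frac{d\mu(v)\,d\mu(v')}{|v-v'|^{1-2\sigma}} .
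\]
\end{proposition}
\begin{proof}
By Lindel\"of's theorem, the suprema can be restricted to a countable family. By monotone convergence, it suffices to bound
\[
\sum_L\int f_L(k)\int t(v)^{1/2}e_{L,v}(k)\,d\mu(v)\,dk
\]
for measurable choices of $t(v)$ and $e_{L,v}\in\mathcal A(v,t(v),L)\cup\{0\}$. By the Cauchy--Schwarz inequality, it is enough to prove
\begin{equation}\label{kernel}
\sum_{L\gtrsim t^{1/2}}L^{-2\sigma}(tt')^{1/2}\Big|\int e_{L,v}\overline{e_{L,v'}}\Big|\lesssim\Delta^{2\sigma-1},\qquad\Delta=|v-v'|,
\end{equation}
where $t=t(v)\ge t'=t(v')$.

On the support of the integrand, $|V-v|\sim L/t$ and $|V-v'|\sim L/t'$. The phase is $\psi+\chi$. Here $\chi$ satisfies \eqref{admissible} with the constant $M+M'\le2MM'$, and $\psi$ is a polynomial with
\[
\psi'=2(t-t')(V-v)-2t'(v-v').
\]
For every subinterval $J$ of the support and every $\Lambda>0$,
\begin{equation}\label{vdc}
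\Big|\int_Je_{L,v}\overline{e_{L,v'}}\Big|\lesssim\big|\{k\in J:|\psi'|\le\Lambda\}\big|+\Lambda^{-1}.
\end{equation}
To see this, remove the sublevel set and the points within $2(M+M')/\Lambda$ of $\partial J$. Boundedly many intervals remain, and on them $|\chi'|\le|\psi'|/2$. Integrate by parts once, and use $\int(|\psi''|+|\chi''|)/\psi'^2\lesssim\Lambda^{-1}$.

The sublevel set has measure $O(\Lambda/|t-t'|)$ within $\{V\ge1/2\}$, and $O((\Lambda/|t-t'|)^{1/(n-1)})$ in general. Optimizing in $\Lambda$, we bound \eqref{vdc} by
\begin{equation}\label{vdc2}
C|t-t'|^{-1/2}\ \text{ if }V\ge\tfrac12\text{ on }J,\qquad C|t-t'|^{-1/n}\ \text{ always}.
\end{equation}

\emph{Case 1: $t\gg t'$.} Then $|V-v|\le|V-v'|/4$. So $\Delta\sim L/t'$, which leaves $O(1)$ values of $L$. Also $|V-v|\le1/3$, which forces $v>0$ and $V\ge1/2$. Moreover $L\Delta\sim L^2/t'\gtrsim1$. By \eqref{vdc2} and $\sigma\ge1/4$, each term is at most
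\[
CL^{-2\sigma}t'^{1/2}\sim L^{\frac12-2\sigma}\Delta^{-\frac12}\lesssim\Delta^{2\sigma-1}.
\]

\emph{Case 2: $t\sim t'$.} Call $L$ resonant if $|t-t'|\sim t^2\Delta/L$. There are $O(1)$ resonant values. For all others $|\psi'|\gtrsim t\Delta$, so \eqref{vdc} is $O(1/(t\Delta))$.

The part of the support where $V\ge1/2$ has measure $O(L/t)$. There the nonresonant terms contribute at most
\[
C\sum_LL^{-2\sigma}\min(L,\Delta^{-1})\lesssim\Delta^{2\sigma-1}.
\]
By \eqref{vdc2}, each resonant term contributes at most $CL^{-2\sigma}\min(L,(L/\Delta)^{1/2})\lesssim\Delta^{2\sigma-1}$.

The part where $V<1/2$ occurs only for $L\sim t$. Whether or not $L$ is resonant, it contributes at most
\[
Ct^{1-2\sigma}\min\big(1,(t\Delta)^{-1/n}\big)\lesssim\Delta^{2\sigma-1},
\]
because $0<1-2\sigma\le1/n$. This proves \eqref{kernel}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We may assume $\sigma<1/2$; the case $\sigma=1/2$ follows by letting $\sigma$ increase to $1/2$. Countably many scalings reduce the problem to $1\le|v|\le2$. Fix a small $\gamma>0$ and put $\delta=1-2\sigma+2\gamma$. It suffices to show that the conclusions hold outside a set of dimension at most $\delta$.

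Let $u_{0,j}\in C_c^\infty$ converge to $u_0$ in $H^{0,\sigma}$. The sequences $(L^{2\sigma}\int_{|x|>L}u_{0,j}^2)_L$ converge in $\ell^1$. So there are weights $w_L\ge1$, increasing to infinity, with
\begin{equation}\label{weights}
\sup_j\sum_Lw_L^2L^{2\sigma}\int B_{L,j}<\infty .
\end{equation}
Define
\[
Z_j(v)=\sum_LL^{2\sigma}\int\frac{B_{L,j}(\xi)}{|\xi-k_0|^\delta}d\xi+\sum_f\mathcal M(wf)(v).
\]
Here $f$ runs over the four sequences belonging to $u_{0,j}$, and the first term is omitted for $v<0$.

Suppose that the Borel set $\{\liminf_jZ_j=\infty\}$ has dimension larger than $\delta$. By Frostman's lemma \cite{Fa}, it carries a probability measure $\mu$ with $\mu(J)\lesssim|J|^{\delta'}$ for all intervals $J$ and some $\delta'>\delta$. We may take $\mu$ to live on one side of the origin. The energy in Proposition \ref{maximal} is then finite. For $v>0$, we also have $\sup_\xi\int|\xi-k_0(v)|^{-\delta}d\mu(v)<\infty$. By \eqref{weights}, $\int Z_j\,d\mu$ is bounded. This contradicts Fatou's lemma.

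Now fix $v$ outside that set, and pass to a subsequence along which $Z_j(v)$ is bounded. If $v>0$, then
\[
\av{B_{L,j}}_d\lesssim d^{\delta-1}L^{-2\sigma}=d^{2\gamma}(Ld)^{-2\sigma},
\]
and the right side is at most $1$ for $d\ge1/L$. So (H2) holds uniformly in $j$. By Lemma \ref{H2H1}, so does (H1). For either sign of $v$, Proposition \ref{main} gives
\begin{equation}\label{final}
t^{1/2}|u_j(vt,t)-u_{as,j}(vt,t)|\le C_v\Big(t^{-\gamma/2}+\sup_{L>t^{1/2}/C_0}w_L^{-1}\Big),
\end{equation}
with $C_v$ independent of $j$ and of $t\ge t_0$.

By Lemma \ref{approx}, $u_j(vt,t)\to u(vt,t)$. If $v>0$, pass to a further subsequence along which $r_j(k_0)$ tends to some $r_0$; necessarily $|r_0|<1$. By Lemma \ref{cont}, (H1) passes to the limit and gives $\av{\fd(r,r_0)}_d\lesssim d^\gamma$. So $k_0$ is a Lebesgue point of $r$ and $\nu$, with values $r_0$ and $\ell(r_0)/2\pi$, and the integral in \eqref{phase} converges absolutely.

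The part of that integral within distance $d$ of $k_0$ is $O(d^\gamma)$, uniformly in $j$. The rest converges by Lemma \ref{cont}. Thus $u_{as,j}(vt,t)\to u_{as}(vt,t)$. Letting $j\to\infty$ in \eqref{final} proves \eqref{ray}.\qed

\section{Optimality of the weights}
\subsection{Perturbation of the reflection coefficient}
In this subsection, all reflection coefficients are symmetric, belong to $C_c^\infty$, and are bounded by $1/2$. Put $F(x,t)=-\frac1\pi\int re^{i\theta}$. By Plancherel's theorem,
\[
\Big|\int re^{i\theta}\phi\Big|^2\le\pi\|\phi\|_2^2\int_{-\infty}^xF^2\qquad\text{for }\phi\in\cH^2 .
\]
The quadratic part of $Q_{\pm re^{i\theta}}(1+\phi)$ is at least $\frac12\|\phi\|_2^2$. So Lemma \ref{extremal} gives
\begin{equation}\label{small}
|u-F|\le\int_{-\infty}^xF^2,\qquad\int_{-\infty}^xu^2\le2\int_{-\infty}^xF^2 .
\end{equation}
By the first bound, $u(vt,t)$ decays faster than any power of $t$, locally uniformly in $v<0$. With Theorem \ref{th1}, we get $u(vt,t)=O(t^{-1/2})$ locally uniformly in $v\ne0$.

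Next integrate the second bound at $t=0$ against $|x|^{2\sigma-1}dx$ over $x<0$, and do the same for $u_0(-x)$. Together with \eqref{trace}, this yields
\begin{equation}\label{inverse}
\|u_0\|_{H^{0,\sigma}}\lesssim\|r\|_{H^\sigma}+\|\tilde r\|_{H^\sigma}\lesssim\|r\|_{H^\sigma},\qquad0<\sigma\le1 .
\end{equation}
For the last step, write $\tilde r=\bar re^{-2i\arg a}$, where $\arg a$ is the Hilbert transform of $\ell(r)/2$. Then use the description of $H^\sigma$ by first differences.

\begin{lemma}\label{variation}
Let $u^0$ and $u$ have reflection coefficients $r^0$ and $r^0+p$. Suppose that $p$ is supported in a compact set $U$ disjoint from the support of $r^0$. Then
\[
u(x,t)-u^0(x,t)=-\frac1\pi\Re\int pe^{i\theta}\cG\,dk+O(\|p\|_2^2).
\]
Here $\cG=\cG(k;x,t)$ is symmetric and independent of $p$, $|\cG|\ge1$, and each $k$-derivative of $\cG$, including $\cG$ itself, is bounded on $U$. All bounds depend only on $r^0$, $U$ and the order of the derivative.
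\end{lemma}
\begin{proof}
Let $g_\pm$ be the minimizers for $\pm r^0e^{i\theta}$. By Lemma \ref{extremal}, $g_\pm-1$ is the Cauchy integral of $\mp\overline{r^0e^{i\theta}g_\pm}$. Hence $\|g_\pm-1\|_2\le2\|r^0\|_2$, and $g_\pm$ are analytic and uniformly bounded near $U$. Expanding around $g_\pm$ and using coercivity, we get
\[
\min Q_{\pm(r^0+p)e^{i\theta}}=\min Q_{\pm r^0e^{i\theta}}\pm\Re\int pe^{i\theta}g_\pm^2+O(\|p\|_2^2).
\]
Subtract these identities and put $\cG=\frac12(g_+^2+g_-^2)=\psi_{22}^2+\psi_{12}^2$. Finally, $|\cG|\ge|\psi_{22}|^2-|\psi_{12}|^2=\det\psi=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Let $\xi_*=0$ in (a) and (b), and $\xi_*=k_0$ in (c). We construct $r^{(j)}=p_1+\dots+p_j$, with solutions $u^{(j)}$. Each $p_j$ is smooth, symmetric and compactly supported in $0<\big||\xi|-\xi_*\big|<1$. At step $j$ we apply Lemma \ref{variation} with $r^0=r^{(j-1)}$ and a neighborhood $U$ of $\pm\xi_*$.

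We show below that there is $p=p_j$, arbitrarily small in $H^\sigma\cap L^\infty$, which makes $t^{1/2}|u-u^0|$ arbitrarily large on the required rays at arbitrarily late times. Since $u^0=O(t^{-1/2})$, we can arrange $t^{1/2}|u^{(j)}|\ge j$ at those points. Let $T_j$ be the largest time used in the first $j$ steps, and $T_0=0$. By Lemma \ref{variation}, we can also arrange
\[
\|p_j\|_{H^\sigma}+\|p_j\|_\infty\le2^{-j-1},\qquad\sup_{x,t}|u^{(j)}-u^{(j-1)}|\le2^{-j}e^{-T_{j-1}} .
\]

Then $u^{(j)}$ converges uniformly to some $u$, and $|u-u^{(j)}|\le e^{-T_j}$. So the large values persist. The initial data are bounded in $H^{0,\sigma}$ by \eqref{inverse}. They are bounded in every $H^s$, because the conserved energies are moments of $\ell(r^{(j)})$ \cite{FT} and control the Sobolev norms. Hence they converge in $L^2$ to some $u_0\in\bigcap_sH^{s,\sigma}$. By Proposition \ref{gwp}, $u$ is the solution with this datum.

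It remains to find $p$. Fix an even, nonzero function $0\le\phi\in C_c^\infty$ supported in $1\le|k|\le2$. Constants may now depend on the step $j$.

\emph{(a)} Choose $\eta$ with $\max(\sigma,\frac1{2n})<\eta<\sigma_*$. For large $Y$ and small fixed $c$, put
\[
p(k)=Y^{-\eta}h^{-1/2}\phi(k/h)e^{2ikx_0},\qquad h=cY^{-1/n},\qquad x_0=(-1)^jY .
\]
Then $\|p\|_{H^\sigma}\lesssim Y^{\sigma-\eta}\to0$ and $\|p\|_\infty\to0$. Let $v$ have the sign of $x_0$, with $1/j\le|v|\le j$. Take $x=x_0$ and $t=x_0/v$. The argument of $pe^{i\theta}$ is $t(2k)^n$, which is at most $j(4c)^n$ in modulus. Also $\cG=\cG(0)+O(h)$, and $\cG(0)$ is real. Therefore
\begin{equation}\label{lower}
|u-u^0|\ge c'Y^{-\eta-\frac1{2n}}-CY^{-2\eta}\gtrsim Y^{-\eta-\frac1{2n}} .
\end{equation}
This is much larger than $t^{-1/2}$, because $\eta<\sigma_*$. Every $v\ne0$ is covered at infinitely many steps.

\emph{(b)} Fix a small $h>0$. For large $T$, put $N=\lfloor T^{1-2\sigma}/\ln^3T\rfloor$, $x_m=T(1+m/N)$, and
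\[
p(k)=\frac{\ln T}{\sqrt T}\,\phi(k/h)e^{-iT(2k)^n}\sum_{m=0}^Ne^{2ikx_m}.
\]
The terms are almost orthogonal, so $\|p\|_2^2\lesssim T^{-2\sigma}/\ln T$ and $\|p\|_{H^1}^2\lesssim T^{2-2\sigma}/\ln T$. By interpolation, $\|p\|_{H^\sigma}\to0$. Since $\sigma>1/4$, we also have $\|p\|_\infty\to0$ and $\|p\|_2^2=o(T^{-1/2})$.

Let $t=T$ and $|x-x_m|\le1$. For small $h$, the $m$th term contributes at least $cT^{-1/2}\ln T$ in modulus to the integral in Lemma \ref{variation}. Two integrations by parts show that the other terms contribute $o(T^{-1/2}\ln T)$ in total. Thus $T^{1/2}|u-u^0|\gtrsim\ln T$.

The solution is therefore large on every ray with velocity in
\[
\bigcap_j\{v\in[1,2]:\dist(v,N_j^{-1}\mathbb Z)\le1/T_j\}.
\]
If $T_j$ grows fast enough, this Cantor set has dimension $\lim\ln N_j/\ln T_j=1-2\sigma$; see \cite[Section 4.1]{Fa}.

\emph{(c)} Since $\int_{k_0}^{k_0+h}dk/(k-k_0)=\infty$, there is $0\le f\in C_c^\infty(k_0,k_0+h)$ with $\int f$ as large, and $\int(k-k_0)f^2$ as small, as we wish. Take $(x,t)=(vT,T)$, and choose $|\lambda|=1$ with $\lambda\cG(k_0)>0$. Put $p=\lambda T^{-1/2}fe^{-i\theta}$ for $k>0$, and extend $p$ symmetrically. For small $h$ and large $T$, Lemma \ref{variation} gives $T^{1/2}|u-u^0|\gtrsim\int f$.

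As $T\to\infty$, $p$ tends to zero in $L^2\cap L^\infty$. Since $\theta'>0$ on the support of $f$, the Fourier transform of $fe^{-i\theta}$ is concentrated on a half-line, up to a rapidly decaying error. Hence
\[
\|p\|_{H^{1/2}}^2\lesssim\Big|\int_0^\infty p'\bar p\Big|+o(1)\lesssim\int(k-k_0)f^2+o(1).
\]
This completes the proof.\qed

\begin{remark}\label{rem:exp}
Carry out the construction in (a) with $\sigma=1$, $\eta=2$ and $x_0=-Y$. For $v<0$ the background $u^0$ decays faster than any power, so \eqref{lower} lets us arrange $|u^{(j)}|\ge2t^{-3}$ at the chosen points. The resulting datum lies in $\bigcap_sH^{s,1}$, and $|u(vt,t)|\ge t^{-3}$ along a sequence $t\to\infty$ for every $v<0$. Thus no exponential bound holds on these rays.
\end{remark}

\appendix
\section{The parabolic cylinder RH problem}
Let $|\varrho|<1$, $\nu_0=\ell(\varrho)/2\pi$ and $0<\phi_0\le\pi/4$. Orient the four rays $\arg z=\pm\phi_0,\pm(\pi-\phi_0)$ from left to right.

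\medskip\noindent\textbf{Model RH problem A.1.} Find a bounded $2\times2$ matrix function $M(z)$, analytic off the rays, with the following properties.

1. $M_+=M_-J$. On the rays $\arg z=\phi_0$ and $\arg z=\pi-\phi_0$, respectively,
\[
J=\begin{pmatrix}1&0\\\varrho z^{-2i\nu_0}e^{iz^2/2}&1\end{pmatrix},\qquad
J=\begin{pmatrix}1&-\varrho^\sharp z^{2i\nu_0}e^{-iz^2/2}\\0&1\end{pmatrix}.
\]
On the lower rays, $J(z)=\sigma_1\overline{J(\bar z)}^{\,-1}\sigma_1$.

2. $M(z)\to\Id$ as $z\to\infty$.

\medskip
This problem is solved explicitly by parabolic cylinder functions \cite{Its,DZ93,DZ03,DMM}. The usual angle is $\phi_0=\pi/4$; other angles are obtained by analytic continuation. The solution satisfies $M(z)=\sigma_1\overline{M(\bar z)}\sigma_1$ and
\begin{equation}\label{beta}
M(z)=\Id+\frac1z\begin{pmatrix}0&-i\beta\\i\bar\beta&0\end{pmatrix}+O(z^{-2}),\qquad\beta=\sqrt{\nu_0}\,e^{i(\frac\pi4-\arg\varrho+\arg\Gamma(i\nu_0))},
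\end{equation}
with $\beta=0$ if $\varrho=0$. The bound for $M$ and this expansion are uniform for $\varrho$ in compact subsets of the unit disc. The row vector used in Section \ref{sec:main} is $m=(1,1)M$. It satisfies $m_1=\bar m_2$ on $\R$, and $m_2-m_1=-2i(\Re\beta)/z+O(z^{-2})$.

\end{document}
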